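\documentclass[a4paper]{jpconf}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{slashed}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SM}{\mathrm{SM}}
\begin{document}
\title{Closed one-loop formulas and pointwise bounds for
$H\rightarrow f\bar{f}\gamma$ in the $U(1)_{B-L}$ extension of the
Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the one-loop form factors for $H\rightarrow f\bar f\gamma$
in the $U(1)_{B-L}$ model are obtained for arbitrary $Z'$ mass and kinetic
mixing, with all new contributions written in logarithms and dilogarithms.
For massless charged fermions, we prove that the Standard Model form
factors of right-handed chirality have no zero on the Dalitz plot and obey
an explicit lower bound. This gives an analytic upper bound on the relative
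$B-L$ effect at every point of phase space, and hence for any cuts. In the
phenomenological results, we take no kinetic mixing, $M_{Z'}\ge 600$ GeV,
$\cos\alpha\ge0.3$ for the scalar mixing angle, and the LEP limit
$M_{Z'}/g'\ge 6$ TeV. The fully differential rate, divided by
$\Gamma(H\rightarrow\gamma\gamma)$, then differs from its Standard Model
value by less than $0.055\%$ for $m_{ff}\le100$ GeV and by less than
$0.36\%$ everywhere. Bounds for a light $Z'$ and for nonzero kinetic mixing
are also proved.
\end{abstract}

\section{Introduction}
The High Luminosity Large Hadron Collider (HL-LHC) and later colliders will
measure rare decays of the Higgs boson with increasing
precision~\cite{deBlas}. Loop-induced channels are of special interest,
because new particles can enter them at the same order as the particles of
the Standard Model (SM). The decay $H\rightarrow f\bar f\gamma$, which is
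already under study at the LHC~\cite{CMS,ATLAS}, offers a whole Dalitz plot
for such tests. A new amplitude that hardly changes the total rate could
still be important in a region where the SM contributions cancel. To decide
whether a model is visible in this channel, one therefore has to control
the amplitude point by point.

The SM one-loop amplitude has been computed
in~\cite{Abb95,Abb97,Passarino,KNN}, among other works. Formulas for
general extensions of the SM are given in~\cite{VanOn,Hue} in terms of
Passarino--Veltman (PV) functions. For the $U(1)_{B-L}$ model,
Refs.~\cite{VanOn,Phan} evaluated these functions numerically and concluded
that the new effects are visible at future colliders. The closest later
work is that of Tran, Nguyen and Phan~\cite{Tran}. It includes kinetic
mixing for leptonic final states and finds, from a numerical study of
signal strengths, that the $Z'$ contribution is small. A similar conclusion
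for a heavy $Z'$ in $e^+e^-\rightarrow H\gamma$ is reached
in~\cite{Boniotti}. The observation that the $Z'$ effect is small is thus
not ours.

The current paper goes beyond these studies in three ways. First, the $B-L$
part of the amplitude is given in closed form, for leptons and quarks and
for any kinetic mixing (Result~\ref{r:amp}). The main step is a one-fold
integral for the box with two different boson masses; the equal-mass box
was reduced to dilogarithms in~\cite{Abb95}. Second, we prove a lower bound
on the SM amplitude over the whole Dalitz plot (Result~\ref{r:sm}), which
excludes the cancellations mentioned above. Third, we turn these two
results into explicit inequalities for the fully differential rate
(Results~\ref{r:pure} and~\ref{r:mix}). To our knowledge, no bounds of this
kind were known for this decay. All numbers below follow from elementary
arithmetic on the displayed formulas.

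The paper is arranged as follows. Section~2 contains a review of the model,
the one-loop formulas and the phenomenological results. Section~3 gives the
conclusions.

\section{Calculation}
We begin with the couplings of the model. The form factors are derived
next, and they are then used to bound the decay rates.

\subsection{Review of the $U(1)_{B-L}$ extension of the Standard Model}
The gauge group is $SU(3)_C\otimes SU(2)_L\otimes U(1)_Y\otimes
U(1)_{B-L}$, and the scalar sector consists of the doublet $\Phi$ and a
singlet $S$ with $B-L=2$~\cite{Basso}. Writing $X=B-L$ and $Q=T^3+Y$, the
electroweak covariant derivative and the potential are
\begin{eqnarray}
D_\mu&=&\partial_\mu-igT^aW^a_\mu-iY(g_1B_\mu+\tilde gB'_\mu)-ig'XB'_\mu,\\
V&=&m^2\Phi^\dagger\Phi+\mu^2|S|^2+\lambda_1(\Phi^\dagger\Phi)^2
+\lambda_2|S|^4+\lambda_3\Phi^\dagger\Phi|S|^2 .
\end{eqnarray}
The coupling $\tilde g$ describes kinetic mixing; Ref.~\cite{Phan} has
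$\tilde g=0$. As in that work, the mixing between light and heavy neutrinos
is neglected. The real neutral components of $\Phi$ and $S$ are
$(v+h)/\sqrt2$ and $(v_s+h')/\sqrt2$, and the observed Higgs boson is
$H=c_\alpha h-s_\alpha h'$. Since $(c_\alpha,-s_\alpha)$ is an eigenvector
of the scalar mass matrix, the coupling of $H$ to the charged Goldstone
bosons $G^\pm$ is
\begin{equation}
2\lambda_1vc_\alpha-\lambda_3v_ss_\alpha=c_\alpha M_H^2/v .
\end{equation}
Thus $H$ couples to all charged fields as in the SM, up to a factor
$c_\alpha$.

In the basis $(W^3,B,B')$ we define $w=(g,0,0)$, $n=(g,-g_1,-\tilde g)$ and
$b=(0,0,g')$. Let $w_i,n_i,b_i$ be their components along the mass
eigenstates $V_i=\gamma,Z,Z'$. A fermion of chirality $\chi=L,R$ couples to
$V_i$ with strength
\begin{equation}
\label{gf}
g_i^\chi=Qw_i-Y_\chi n_i+Xb_i .
\end{equation}
The mass matrix is $v^2n_in_j/4+4v_s^2b_ib_j=M_i^2\delta_{ij}$. The two
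vectors $(vn_i/2,\,2v_sb_i)/M_i$ with $i=Z,Z'$ are therefore orthonormal,
and we write them as $(c_\varphi,s_\varphi)$ and $(-s_\varphi,c_\varphi)$
with $c_\varphi\ge0$. Applying the mass matrix to $w$ gives
$M_i^2w_i=M_W^2n_i$. These relations yield Table~\ref{tab}, where
\begin{equation}
g_0=\frac{2M_Z}{v},\qquad c_W=\frac{M_W}{M_Z},\qquad
\rho=\frac{M_{Z'}}{M_Z},\qquad \eta=\frac{v}{4v_s}.
\end{equation}
\begin{table}[ht]
\centering
\begin{tabular}{l@{\hspace{1.5cm}}l@{\hspace{1.5cm}}l@{\hspace{1.5cm}}l}
\hline\hline
$V_i$ & $w_i$ & $n_i$ & $b_i$\\ \hline
$\gamma$ & $e$ & $0$ & $0$\\
$Z$ & $g_0c_W^2c_\varphi$ & $g_0c_\varphi$ & $g_0\eta s_\varphi$\\
$Z'$ & $-g_0c_W^2s_\varphi/\rho$ & $-g_0\rho s_\varphi$ &
$g_0\eta\rho c_\varphi$\\ \hline\hline
\end{tabular}
\caption{\label{tab}Couplings of the neutral gauge bosons for arbitrary
kinetic mixing.}
\end{table}

From $w\cdot w=g^2$ and $n\cdot b=-g'\tilde g$ one finds
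\begin{equation}
\label{e2}
e^2=e_0^2+g_0^2c_W^4s_\varphi^2(1-\rho^{-2}),\qquad
s_\varphi c_\varphi=\frac{g'\tilde g\,vv_s}{M_{Z'}^2-M_Z^2},
\end{equation}
with $e_0=g_0s_Wc_W$ and $s_W^2=1-c_W^2$. Without kinetic mixing,
$\varphi=0$, $e=e_0$ and $M_{Z'}=2g'v_s$. The couplings of $H$ to the
neutral bosons are $\mathcal L=(c_\alpha/2v)\sum_{ij}\lambda_{ij}HV_i\cdot
V_j$. With $\omega=(v/v_s)\tan\alpha$, they read
\begin{equation}
\label{lam}
\begin{gathered}
\lambda_{ZZ}=2M_Z^2(c_\varphi^2-\omega s_\varphi^2),\qquad
\lambda_{Z'Z'}=2M_{Z'}^2(s_\varphi^2-\omega c_\varphi^2),\\
\lambda_{ZZ'}=\lambda_{Z'Z}=-2M_ZM_{Z'}(1+\omega)s_\varphi c_\varphi .
\end{gathered}
\end{equation}

\subsection{One-loop formulas for $H\rightarrow f\bar f\gamma$}
All SM fermions except the top quark are taken to be massless. For
$H\rightarrow f(q_1)\bar f(q_2)\gamma(q_3)$ we set
$s=m_{ff}^2=(q_1+q_2)^2$, $t=(q_1+q_3)^2$ and $u=(q_2+q_3)^2$, so that
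$s+t+u=M_H^2$. The amplitude and the rate have the form~\cite{KNN}
\begin{eqnarray}
\label{amp}
\mathcal A&=&\frac{ec_\alpha}{8\pi^2v}\sum_{k=1}^2\sum_{\chi=L,R}
\cF_{k,\chi}\,[q_3^\mu q_k^\nu-g^{\mu\nu}q_3\cdot q_k]\,
\bar u(q_1)\gamma_\mu P_\chi v(q_2)\,\varepsilon^*_\nu,\\
\label{rate}
\frac{d\Gamma}{ds\,dt}&=&\frac{N_c\,s}{512\pi^3M_H^3}
\Big(\frac{ec_\alpha}{8\pi^2v}\Big)^2\|\cF\|^2,\qquad
\|\cF\|^2=\sum_\chi\big(t^2|\cF_{1,\chi}|^2+u^2|\cF_{2,\chi}|^2\big),
\end{eqnarray}
where $\cF_{2,\chi}(t,u)=\cF_{1,\chi}(u,t)$. The weights $t^2$ and $u^2$ go
with the index $k$, as in Eq.~(5) of~\cite{KNN}, and not with the
chirality, as printed in~\cite{VanOn,Phan}. The $s$-channel propagators
have denominators $D_i=s-M_i^2+iM_i\Gamma_i$. Masses inside loops are real,
with $M^2\rightarrow M^2-i0$, unless stated otherwise.

For a loop particle of mass $M$, let $r=M_H^2/M^2$, $\sigma=s/M^2$ and
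\begin{equation}
\label{In}
I_n(M)=\int_{x,y\ge0,\;x+y\le1}\frac{(xy)^n\,dx\,dy}{1-\xi},\qquad
\xi=rxy+\sigma y(1-x-y).
\end{equation}
These are the standard triangle functions~\cite{BH,Abb95}. With
$\theta_r=\arcsin(\sqrt r/2)$,
\begin{equation}
I_0=\frac{2(\theta_r^2-\theta_\sigma^2)}{r-\sigma},\qquad
I_1=\frac{I_0-1/2}{r-\sigma}
+\frac{\sigma(\theta_r\cot\theta_r-\theta_\sigma\cot\theta_\sigma)}
{(r-\sigma)^2}.
\end{equation}
From now on, $r$ and $\sigma$ without a subscript refer to $M=M_W$. We
define
\begin{equation}
\label{As}
\begin{gathered}
A_W=\big[(24+4r)I_1-16I_0\big](M_W),\qquad
A_N=\big[(4+2r)I_1-4I_0\big](M_W),\\
A_t=4\big[I_0-4I_1\big](m_t),\qquad
A_\gamma=A_W+\tfrac43A_t,\qquad A_n=A_N+\tfrac56A_t .
\end{gathered}
\end{equation}

\begin{result}\label{r:amp}
For any $M_{Z'}$, $g'$, $\tilde g$ and $\alpha$, the form factors are
\begin{eqnarray}
\label{master}
\cF_{1,\chi}&=&\sum_{i=\gamma,Z,Z'}\frac{K_i\,g_i^\chi}{D_i}
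-2Q\sum_{i,j=Z,Z'}\lambda_{ij}\,g_i^\chi g_j^\chi\,B_{ij}(t,u)
+\delta_{\chi L}\mathcal W_f(t,u),\\
\label{K}
K_i&=&w_iA_\gamma-n_iA_n+\tfrac23\,b_iA_t .
\end{eqnarray}
Here $\mathcal W_f$ is the $W$-box term of the SM~\cite{Abb95,Abb97}, which
contains no parameter of the $B-L$ sector. With $\bar z=1-z$, the neutral
box is
\begin{equation}
\label{B1}
\begin{gathered}
B_{ij}(t,u)=\int_0^1\frac{z\bar z\,L(z)\,dz}
{(M_i^2-zt)\,[M_i^2-z(s+t)]},\qquad L=\ln P-\ln N,\\
P=\bar zM_i^2+zM_j^2-z\bar zM_H^2,\qquad N=z(M_j^2-\bar zu).
\end{gathered}
\end{equation}
Its value in dilogarithms is given in
Eqs.~\eqref{Psi}--\eqref{E}.
\end{result}

\noindent\emph{Pole terms and $W$ boxes.}
We use the Feynman gauge for the neutral bosons and the nonlinear gauge
of~\cite{Abb95} for the $W$. Its gauge-fixing function is
$(\partial_\mu-igW^3_\mu)W^\mu+iM_WG$, which does not involve $B$ or $B'$.
We take three SM facts in this gauge from Section~II of~\cite{Abb95}. The
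$\gamma$--$Z$ mixing vanishes for a real photon. The $W$ boxes, with their
associated triangles, satisfy the photon Ward identity by themselves.
Finally, the loops of $W^\pm$, $G^\pm$ and ghosts contribute $eA_W$ to
$K_\gamma$ and $g_0(c_W^2A_W-A_N)$ to $K_Z$. These are the bosonic terms of
Eqs.~(12) and~(13) of~\cite{Abb95} in our normalization.

The charged bosons have $X=0$. They feel $V_i$ only through $w_i$ and
$n_i$, and a loop with one $V_i$ leg is linear in these two numbers. The SM
photon and $Z$ supply two independent pairs $(w_i,n_i)$, so they determine
the loop for every $V_i$. The bosonic part of $K_i$ is therefore
$w_iA_W-n_iA_N$, and the mixing of a real photon with $V_i$ vanishes. The
$W$ boxes contain no virtual neutral boson, so they change only by the
overall factor in Eq.~\eqref{amp}. They are absent for right-handed
fermions.

By charge conjugation, only the vector coupling enters the top
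loop~\cite{BH}; for the $Z'H\gamma$ vertex see also~\cite{DFK}. This loop
adds $3Q_t\frac12(g_i^L+g_i^R)A_t=(\frac43w_i-\frac56n_i+\frac23b_i)A_t$ to
$K_i$, which gives Eq.~\eqref{K}. Neutral scalars do not couple to the
massless fermion line, and $H$--$V_i$ mixing drops out by current
conservation.

\medskip\noindent\emph{Neutral boxes.}
In the remaining diagrams, $H\rightarrow V_iV_j$ and both bosons end on the
fermion line. Their sum over the three photon insertions obeys the Ward
identity. Hence $\cF_{k,\chi}$ can be read from the coefficient of
$(q_k\cdot\varepsilon^*)\,\bar u\slashed q_3P_\chi v$. Emission from an
external leg produces only $\bar u\slashed\varepsilon^*P_\chi v$, so it is
enough to compute the finite box
\begin{equation}
i\mathcal A_{ij}=\frac{eQc_\alpha}{v}\lambda_{ij}g_i^\chi g_j^\chi
\int\!\frac{d^4\ell}{(2\pi)^4}
\frac{\bar u\gamma^\mu\slashed\ell\slashed\varepsilon^*
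(\slashed\ell+\slashed q_3)\gamma_\mu P_\chi v}
{\ell^2(\ell+q_3)^2[(\ell-q_1)^2-M_i^2][(\ell+q_2+q_3)^2-M_j^2]} .
\end{equation}
Assign Feynman parameters $a_1,\dots,a_4$ to the denominators in this
order, and shift $\ell\rightarrow\ell+a_3q_1-a_4q_2-(a_2+a_4)q_3$. Up to
multiples of $\bar u\slashed\varepsilon^*P_\chi v$, the numerator becomes
\begin{equation}
-4\big[a_3(a_1+a_3)\,q_1\cdot\varepsilon^*
+a_4(a_2+a_4)\,q_2\cdot\varepsilon^*\big]\,\bar u\slashed q_3P_\chi v .
\end{equation}
The loop integration supplies $i/(16\pi^2\Delta^2)$. We obtain the second
term of Eq.~\eqref{master}, with
\begin{equation}
\label{B3}
\begin{gathered}
B_{ij}=\int d^4a\;\delta\Big(1-\sum_n a_n\Big)\frac{a_3(a_1+a_3)}{\Delta^2},\\
\Delta=a_3M_i^2+a_4M_j^2-a_3a_4M_H^2-a_2a_3t-a_1a_4u .
\end{gathered}
\end{equation}
Now put $(a_1,a_2,a_3,a_4)=(\bar z(1-x),z(1-y),\bar zx,zy)$, with Jacobian
$z\bar z$. The numerator equals $\bar z^2x$, and $\Delta$ is linear in $y$.
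The $y$ integral of $\Delta^{-2}$ is thus the inverse of the product of the
endpoint values, $\bar zx(M_i^2-zt)$ and $xP+(1-x)N$. This gives
\begin{equation}
\label{B2}
B_{ij}=\int_0^1\frac{z\bar z^2\,dz}{M_i^2-zt}\int_0^1\frac{dx}{xP+(1-x)N}.
\end{equation}
Since $P-N=\bar z[M_i^2-z(s+t)]$, Eq.~\eqref{B1} follows.

\medskip\noindent\emph{Closed form.}
Partial fractions in Eq.~\eqref{B1} give
\begin{equation}
\label{Psi}
B_{ij}=\frac{\Psi(s+t)-\Psi(t)}{s},\qquad
\Psi(\tau)=\int_0^1\frac{\bar z\,L(z)\,dz}{M_i^2-z\tau}.
\end{equation}
Factorize $P=M_i^2(1-\beta_1z)(1-\beta_2z)$, and set
$\beta_3=u/(u-M_j^2)$, $c=\tau/M_i^2$ and $L_0=\ln M_i^2-\ln(M_j^2-u)$. Let
$\sum'$ denote the terms with $n=1,2$ minus the term with $n=3$. Both $P$
and $N/z$ stay in the lower half plane for $0\le z\le1$. By continuity in
$z$, we then have $L=L_0-\ln z+\sum'\ln(1-\beta_nz)$. Using
$\bar z/(1-cz)=1/c+(1-1/c)/(1-cz)$ and integrating term by term,
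\begin{equation}
\begin{split}
\tau\Psi(\tau)={}&L_0+{\sum}'\Big(1-\frac1{\beta_n}\Big)\ln(1-\beta_n)\\
&+\Big(1-\frac1c\Big)\Big[\Li(c)-L_0\ln(1-c)+{\sum}'E(c,\beta_n)\Big],
\end{split}
\end{equation}
where $E(c,\beta)=c\int_0^1dz\,\ln(1-\beta z)/(1-cz)$. With
$\psi=(1-\beta)/(1-c)$,
\begin{equation}
\label{E}
\begin{split}
E(c,\beta)={}&\Li(\beta)+\Li\Big(\frac{c}{c-1}\Big)-\Li(1-\psi)\\
&-\big[\ln\psi-\ln(1-\beta)+\ln(1-c)\big]\ln(1-\psi).
\end{split}
\end{equation}
Indeed, both sides vanish at $\beta=0$ and have the same derivative in
$\beta$. The last term is the usual continuation term~\cite{tHV,BD}, which
cancels the jump of $\Li(1-\psi)$ at $\psi<0$. The formulas therefore hold
with principal branches, also above thresholds and for complex masses. This
completes the derivation of Result~\ref{r:amp}.

The representations above allow the boxes to be bounded even where they
have absorptive parts.

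\begin{lemma}
Let $B$ be the box with $M_i=M_j=M$. On the whole Dalitz plot:
\begin{enumerate}
\item[(a)] If $M>M_H$, then $|B|\le\frac5{36}(M^2-M_H^2)^{-2}$.
\item[(b)] If $M^2\ge M_H^2/2$, then $M^4|B|\le3.2$. If also $t,u\le M^2$,
then $M^4|B|\le4\sqrt2/[(3-u/M^2)(5-u/M^2)]$.
\item[(c)] For any $M$, with $M^2\rightarrow M^2(1-i\hat\Gamma)$ in the
loop and $0<\hat\Gamma\le1$,
\[
sM^2|B|\le2\Big[5+\ln\frac{2+M_H^2/M^2}{\hat\Gamma}\Big]
\Big[1+\ln\Big(1+\frac1{\hat\Gamma}\Big)\Big].
\]
\item[(d)] If $M_Z^2\ge M_H^2/2$ and $\rho^2\ge43$, then
$M_Z^2M_{Z'}^2(|B_{ZZ'}|+|B_{Z'Z}|)\le1.8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In Eq.~\eqref{B3}, $\Delta\ge(a_3+a_4)(M^2-M_H^2)$. The remaining
integral is the value of $M^4B$ at zero external momenta. By
Eq.~\eqref{B1}, it equals $-\int_0^1z\bar z\ln z\,dz=5/36$.

(b) Set $M=1$, so that $s+t+u\le2$ and $1/2\le P\le1$. There are three
cases.

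If $t,u\le1$, then $\bar z\le1-zt$, and $N\ge z^{1+u}$ by the weighted
inequality of arithmetic and geometric means. The $x$ integral in
Eq.~\eqref{B2} is the inverse logarithmic mean of $P$ and $N$, so it is at
most $(PN)^{-1/2}$. Thus $0<B\le\sqrt2\int_0^1z^{(1-u)/2}\bar z\,dz$, which
is the second claim.

If $u>1$, then $s+t<1$, and the factor multiplying $L$ in Eq.~\eqref{B1}
lies between $0$ and $z/\bar z$. In
$\mathrm{Re}\,L=\ln P-\ln z-\ln|1-\bar zu|$, the last two terms are
nonnegative and $0\ge\ln P\ge-4z\bar z$. Moreover, $\mathrm{Im}\,L$ equals
$\pi$ for $z<1-1/u\le1/2$ and is zero otherwise. With
$-\int_0^2dx\,\ln|1-x|/x=\pi^2/4$ we find
\[
-\frac43\le\mathrm{Re}\,B\le\Big(\frac{\pi^2}6-1\Big)+\frac{\pi^2}4,\qquad
|\mathrm{Im}\,B|\le\pi\Big(\ln2-\frac12\Big).
\]
Hence $|B|<3.2$.

If $t>1$, then $u<1$. Substitute $z=\zeta/(1+\zeta)$ in Eq.~\eqref{B2}. For
$M_i=1$ and general $M_j$,
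\begin{equation}
\label{rot}
B_{ij}=\int_0^1\!dx\int_0^\infty\!\frac{\zeta\,d\zeta}
{(1+\zeta)^2\,[1+(1-t)\zeta-i0]\,(M_j^2\zeta^2+\kappa\zeta+x)},
\end{equation}
where $\kappa=x(1+M_j^2-M_H^2)+(1-x)(M_j^2-u)$. Here $\kappa\ge0$, so the
quadratic factor has no zero with $\mathrm{Re}\,\zeta>0$. The pole of the
linear factor lies below the real axis. We may therefore rotate the contour
to $\arg\zeta=\pi/4$, where
\begin{equation}
\label{ray}
\begin{gathered}
|1+\zeta|\ge(1+|\zeta|)\cos\frac\pi8,\qquad
|1+(1-t)\zeta|\ge\frac1{\sqrt2},\\
|M_j^2\zeta^2+\kappa\zeta+x|\ge\frac{M_j^2|\zeta|^2+x}{\sqrt2}+\kappa|\zeta|.
\end{gathered}
\end{equation}
For $M_j=1$ we drop $\kappa$, integrate over $x$ and use
$|\zeta|\ln(1+|\zeta|^{-2})\le1$. This gives $|B|\le2/\cos^2(\pi/8)<2.4$.

(c) Set $M=1$. Both $P$ and $N/z$ lie in the lower half plane, with moduli
between $\hat\Gamma$ and $2+M_H^2$. So $|L|\le\Lambda+|\ln z|$, where
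$\Lambda=\pi+\ln[(2+M_H^2)/\hat\Gamma]$. The region $|1-z\tau|\ge1/2$
contributes at most $\Lambda+3/2$ to $|\Psi(\tau)|$. In the remaining
region $2z\tau>1$, so that
$\bar z|L|\le2\tau z\bar z|L|\le\tau(\Lambda+3/2)/2$. The integral of
$\tau/|1-z\tau-i\hat\Gamma|$ over that region is at most
$2\,\mathrm{arsinh}[1/(2\hat\Gamma)]\le2\ln(1+1/\hat\Gamma)$. The claim now
follows from Eq.~\eqref{Psi} and $\pi+3/2<5$.

(d) Set $M_Z=1$. For $B_{ZZ'}$ we have $\kappa\ge\rho^2-2$ for all $t$ and
$u$. Keeping only $\kappa|\zeta|$ in the last inequality of
Eq.~\eqref{ray} gives $|B_{ZZ'}|\le1.66/(\rho^2-2)$. For $B_{Z'Z}$ we have
$1\le P\le\rho^2$, and hence
$|L|\le\ln\rho^2+\pi+|\ln z|+\big|\ln|1-\bar zu|\big|$. The last term has
integral at most $2$, so Eq.~\eqref{B1} gives
$|B_{Z'Z}|\le(7+\ln\rho^2)/[6(\rho^2-2)^2]$. After multiplication by
$\rho^2$, both bounds decrease with $\rho$. Their sum at $\rho^2=43$ is
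below $1.8$.
\end{proof}

\subsection{Phenomenological results}
The inputs are those of~\cite{Phan}: $M_Z=91.1876$ GeV, $\Gamma_Z=2.4952$
GeV, $M_W=80.379$ GeV, $M_H=125.1$ GeV and $m_t=172.76$ GeV. They give
$r=2.4223$, $r_t=M_H^2/m_t^2=0.5244$, $M_H^2/M_Z^2=1.8821$ and
$s_W^2=0.2230$. We allow any $v\le250.7$ GeV, which covers both
$e_0^2=4\pi/137.036$ and the $G_F$ scheme. The label SM refers to the
Standard Model with the same values of these inputs.

The factor $c_\alpha^2$ in Eq.~\eqref{rate} also multiplies the diphoton
width, $\Gamma_{\gamma\gamma}\propto e^4c_\alpha^2A_\gamma(0)^2/v^2$. The
information specific to $H\rightarrow f\bar f\gamma$ is therefore contained
in
\begin{equation}
\label{R}
R(s,t)=\frac{\Gamma_{\gamma\gamma}^{-1}\,d\Gamma/ds\,dt}
{\big[\Gamma_{\gamma\gamma}^{-1}\,d\Gamma/ds\,dt\big]_{\SM}}
=\frac{e_0^2}{e^2}\,\frac{\|\cF\|^2}{\|\cF^{\SM}\|^2}.
\end{equation}
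The production cross section and the total width cancel when this ratio is
measured. Our bounds involve the function $p(s)=s|D_Z|/M_Z^4$. It obeys
$p^2\le1/16+\Gamma_Z^2/M_Z^2$ for $s\le M_Z^2$ and increases for
$s\ge M_Z^2$. Hence
\begin{equation}
\label{p}
p\le0.252\quad\text{for }m_{ff}\le100\text{ GeV},\qquad
p\le1.662\quad\text{everywhere}.
\end{equation}

\begin{result}\label{r:sm}
For every massless charged fermion, for $k=1,2$ and on the whole Dalitz
plot,
\begin{equation}
\label{low}
|\cF^{\SM}_{k,R}|\ge\frac{4|Q|e_0^2}{M_Z^2\,p(s)} .
\end{equation}
\end{result}

\begin{proof}
The $W$ boxes are absent for $\chi=R$. Combining the photon and $Z$ poles
in Eq.~\eqref{master} gives
\begin{equation}
\label{FR}
\frac{sD_Z}{Qe_0^2M_Z^2}\,\cF^{\SM}_{1,R}
=U(s)+i\frac{\Gamma_Z}{M_Z}A_\gamma
-4Q^2\frac{s_W^2}{c_W^2}\,sD_ZB_{ZZ},\qquad U=\sigma A_n-A_\gamma .
\end{equation}
Both $U$ and $A_\gamma$ are real. It suffices to show that $U\ge5$ and that
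the last term has modulus at most $1$.

For the top loop, $0\le\xi\le r_t/4$, so
$1\le(1-\xi)^{-1}\le1+\xi/(1-r_t/4)$. We use the moments
$\int x^ay^b(1-x-y)^c=a!\,b!\,c!/(a+b+c+2)!$. They give
$\int4(1-4xy)\xi=(7r_t+11\sigma_t)/90\le r_t/5$, and thus
\begin{equation}
\label{At}
\frac43\le A_t\le\frac43+\frac{r_t/5}{1-r_t/4}<1.455 .
\end{equation}
From Eq.~\eqref{As}, with $\xi$ now referring to the $W$ loop,
\[
U=\int\frac{\mathcal N\,dx\,dy}{1-\xi}+\Big(\frac{5\sigma}6-\frac43\Big)A_t,
\qquad\mathcal N=16-4\sigma-C_Wxy,
\]
where $C_W=24+4r-\sigma(4+2r)>0$. Since $xy\le1/4$ and $\sigma\le r$, we
have $\mathcal N\ge10-r-\sigma(3-r/2)>3$. We may therefore bound
$(1-\xi)^{-1}$ from below by its tangent at $\xi=1/3$, which is
$(3+9\xi)/4$. Together with Eq.~\eqref{At}, this yields
\begin{eqnarray*}
U&\ge&\frac34\Big[8-2\sigma-\frac{C_W}{24}\Big]
+\frac94\Big[\frac{(4-\sigma)(r+\sigma)}{6}
-\frac{C_W(2r+\sigma)}{360}\Big]+\frac{10\sigma}9-1.94\\
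&\ge&5.62+0.53\,\sigma-0.32\,\sigma^2 .
\end{eqnarray*}
This polynomial is concave and exceeds $5$ at $\sigma=0$ and at $\sigma=r$.
Hence $U>5$.

For the box we apply part (b) of the Lemma in three ranges. For
$s\le M_Z^2$ we have $p\le0.252$ and $M_Z^4|B_{ZZ}|\le3.2$. For
$1\le s/M_Z^2\le3/2$ we have $t,u<M_Z^2$, so $p\le0.752$ and
$M_Z^4|B_{ZZ}|\le0.708$. For larger $s$ we have $t,u<M_Z^2/2$, so
$p\le1.662$ and $M_Z^4|B_{ZZ}|\le0.503$. In all cases
\begin{equation}
\label{pB}
|sD_ZB_{ZZ}|\le0.84 .
\end{equation}
As $4s_W^2/c_W^2<1.15$ and $|Q|\le1$, the last term of Eq.~\eqref{FR} has
modulus below $1$. The case $k=2$ follows from $t\leftrightarrow u$.
\end{proof}

Result~\ref{r:sm} does not depend on the $B-L$ model. For any additional
form factors $\delta\cF$, it implies
\begin{equation}
\label{gen}
\frac{\|\delta\cF\|}{\|\cF^{\SM}\|}\le
\frac{M_Z^2\,p(s)}{2\sqrt2\,|Q|e_0^2}\,\max_{k,\chi}|\delta\cF_{k,\chi}| .
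\end{equation}
We first apply this inequality to the model of~\cite{Phan}.

\begin{result}\label{r:pure}
Let $\tilde g=0$. For any $M_{Z'}$, $\Gamma_{Z'}$, $g'$ and $\alpha$, for
every massless charged fermion and on the whole Dalitz plot,
\begin{equation}
\label{delta}
|\sqrt R-1|\le\delta\equiv\frac{g'^2M_Z^2\,p(s)}{2\sqrt2\,e_0^2}
\Big[\frac1{|D_{Z'}|}+4|\omega|M_{Z'}^2\,\bar B\Big].
\end{equation}
Here $\bar B=\max\{|B_{Z'Z'}(t,u)|,|B_{Z'Z'}(u,t)|\}$ is bounded by parts
(a)--(c) of the Lemma.
\end{result}

\begin{proof}
At $\varphi=0$, Eq.~\eqref{master} gives for both chiralities
\begin{equation}
\label{dF}
\cF_{1,\chi}-\cF^{\SM}_{1,\chi}
=g'^2\Big[\frac{2XA_t}{3D_{Z'}}+4QX^2\omega M_{Z'}^2B_{Z'Z'}(t,u)\Big].
\end{equation}
We have $2A_t/3<1$, and $|X|\le|Q|\le1$ for all charged fermions. The claim
follows from Eqs.~\eqref{R} and~\eqref{gen} and the triangle inequality.
\end{proof}

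\noindent\emph{Heavy $Z'$.}
Take $M_{Z'}\ge600$ GeV and $c_\alpha\ge0.3$, as in~\cite{Phan}, and impose
the LEP limit $M_{Z'}/g'=2v_s\ge6$ TeV~\cite{Carena}. Then
$|\omega|\le0.27$. By part (a) of the Lemma, the bracket in
Eq.~\eqref{delta} is at most $1.21/M_{Z'}^2$, so
$\delta\le1.08\times10^{-3}\,p\,(3\text{ TeV}/v_s)^2$. With
$|R-1|\le2\delta+\delta^2$ and Eq.~\eqref{p}, we arrive at
\begin{equation}
\label{main}
|R-1|\le\Big(\frac{6\text{ TeV}}{M_{Z'}/g'}\Big)^2\times
\begin{cases}
5.5\times10^{-4}&\text{for }m_{ff}\le100\text{ GeV},\\
3.6\times10^{-3}&\text{everywhere}.
\end{cases}
\end{equation}

A pointwise bound $|R-1|\le\Delta_R<1$ carries over to every integrated
rate, with any cuts in any frame. It also controls every asymmetry, that
is, the mean of a function $O=\pm1$. In terms of SM averages, this mean
shifts by $\langle(O-\langle O\rangle)(R-1)\rangle/\langle R\rangle$, which
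has modulus at most $\Delta_R/(1-\Delta_R)$.

The values $c_\alpha=0.8$ and $0.5$ used in~\cite{Phan} reduce the partial
width by $36\%$ and $75\%$ through the factor $c_\alpha^2$. This factor is
common to all SM decay modes. Equation~\eqref{main} bounds everything that
remains once it is divided out.

\medskip\noindent\emph{Sharpness.}
Consider a charged lepton, set $\alpha=0$ and neglect $\Gamma_{Z'}$. The
photon pole dominates as $s\rightarrow0$, and Eq.~\eqref{dF} gives
\begin{equation}
R-1=-\frac{4A_t(0)}{3A_\gamma(0)}\,\frac{g'^2s}{e_0^2M_{Z'}^2}+o(s).
\end{equation}
With the familiar diphoton values $A_t(0)\simeq1.38$ and
$A_\gamma(0)\simeq-6.5$, the coefficient is $0.28$. The corresponding
coefficient in $2\delta$ is $0.71$. Thus the dependence on $g'/M_{Z'}$ in
Eq.~\eqref{delta} is exact, and its prefactor cannot be lowered by more
than a factor of about $2.5$.

\medskip\noindent\emph{Light $Z'$.}
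Result~\ref{r:pure} also applies when $H\rightarrow Z'\gamma$ and
$H\rightarrow Z'Z'$ are open. In this case we keep the $Z'$ width inside
the box. As an example, take $M_{Z'}\ge10$ GeV, $g'\le10^{-3}$ and
$|\tan\alpha|\le0.3$. The leptonic decays alone give
$\hat\Gamma\ge0.1\,g'^2$. With this value and part (c) of the Lemma, the
box term of $\delta$ is largest at $M_{Z'}=10$ GeV and $g'=10^{-3}$. There
$sM_{Z'}^2\bar B\le900$ and $|\omega|\le0.0151$. If $m_{ff}$ differs from
$M_{Z'}$ by at least $1\%$, then $s/|D_{Z'}|\le51$. We obtain
$\delta\le4.1\times10^{-4}$, so $|R-1|<10^{-3}$ everywhere outside this
window around the resonance.

\medskip\noindent\emph{Kinetic mixing.}
For $\varphi\ne0$ the photon and $Z$ couplings change, the $W$ loop feeds
the $Z'$ pole, and the mixed boxes appear.

\begin{result}\label{r:mix}
Let $f$ be a charged lepton. Assume $M_{Z'}\ge600$ GeV, $|\omega|\le1/2$
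and $\bar\eta\equiv\max\{\eta,|s_\varphi|\}\le0.1$. Then
\begin{equation}
|\sqrt R-1|\le\delta+C\,\bar\eta\,|s_\varphi|,
\end{equation}
where $C=43$ for $m_{ff}\le100$ GeV and $C=102$ everywhere. Here $\delta$
is given by Eq.~\eqref{delta} with $g'$ replaced by $M_{Z'}/(2v_s)$.
\end{result}

\begin{proof}
The integrands of $A_W$ and $A_N$ are negative, so both functions decrease
with $s$. At $s=M_H^2$ one has $I_0=2\theta_r/\sqrt{r(4-r)}=0.9123$ and
$I_1=(2I_0-1)/(4r)=0.0851$. Hence $A_W\ge-11.74$ and $A_N\ge-2.90$. From
$(1-\xi)^{-1}\ge1$ we also get $A_W\le-6.5$ and $A_N\le-1.6$. With
Eq.~\eqref{At}, it follows that $-10<A_\gamma<0$ and $-1.8<A_n<0$.

We measure masses in units of $M_Z$ and couplings in units of $g_0$, and
write $\epsilon=\bar\eta|s_\varphi|$. A superscript $0$ denotes the value
at $\varphi=0$, with the masses, widths, $v$, $v_s$ and $\alpha$ held
fixed. Table~\ref{tab}, Eqs.~\eqref{gf} and~\eqref{K}, and the inequality
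$1-c_\varphi\le0.51s_\varphi^2$ give, for both chiralities,
\[
\begin{array}{lll}
|g_Z^0|\le0.28,\quad|g_Z|\le0.29,&&|g_Z-g_Z^0|\le1.15\,\epsilon,\\[2pt]
|K_Z^0|\le7.8,&&|K_Z-K_Z^0|\le5\,\epsilon,\\[2pt]
|g_{Z'}^0|\le\rho\bar\eta,\quad|g_{Z'}|\le2\rho\bar\eta,&&
|g_{Z'}-g_{Z'}^0|\le1.01\,\rho|s_\varphi|,\\[2pt]
|K_{Z'}^0|\le\rho\bar\eta,&&|K_{Z'}-K_{Z'}^0|\le2\rho|s_\varphi| .
\end{array}
\]
The $W$ boxes cancel in $\cF-\cF^0$. For the other terms we use
$\rho^2\ge43$, Eqs.~\eqref{e2}, \eqref{lam} and~\eqref{pB}, and parts (a)
and (d) of the Lemma. Their contributions to
$p\,|\cF_{k,\chi}-\cF^0_{k,\chi}|/\epsilon$ are at most
\[
\begin{array}{ll}
\gamma\text{ pole:}&10\,c_W^4|D_Z|\le6.1\,|D_Z|,\\[2pt]
Z\text{ pole:}&(7.8\cdot1.15+5\cdot0.29)\,s\le10.5\,s,\\[2pt]
Z'\text{ pole:}&(4+1.01)\,\frac{43}{41}\,p\le5.3\,p,\\[2pt]
ZZ\text{ box:}&4\,(1.5\cdot0.29^2+1.15\cdot0.57)\cdot0.84\le2.7,\\[2pt]
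\text{mixed boxes:}&2\cdot3\cdot0.29\cdot2\cdot1.8\,p\le6.3\,p,\\[2pt]
Z'Z'\text{ box:}&2\,(0.12+3.03)\,\frac5{36}\big(\frac{43}{41}\big)^2p\le p .
\end{array}
\]
The sum is $6.1|D_Z|+10.5s+12.6p+2.7$. It is below $17$ for $s\le1$ and
increases for $s\ge1$. It stays below $20$ up to $m_{ff}=100$ GeV and below
$49$ up to $m_{ff}=M_H$. By Eq.~\eqref{gen}, these numbers are multiplied
by $1/(2\sqrt2s_W^2c_W^2)<2.041$ in $\|\cF-\cF^0\|/\|\cF^{\SM}\|$. Finally,
Eq.~\eqref{e2} gives $0\le1-e_0/e\le1.75\,\epsilon$, and the proof of
Result~\ref{r:pure} gives $\|\cF^0-\cF^{\SM}\|\le\delta\,\|\cF^{\SM}\|$.
Adding the three contributions in Eq.~\eqref{R} proves the claim.
\end{proof}

For a heavy $Z'$ one has $s_\varphi\simeq\eta\,\tilde g/g'$. Take again
$v_s\ge3$ TeV and $c_\alpha\ge0.3$, so that $\eta\le0.021$. For
$m_{ff}\le100$ GeV, Result~\ref{r:mix} gives $|R-1|\le0.24\%$ if
$|s_\varphi|\le10^{-3}$. For $|s_\varphi|\le0.021$, which allows
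$\tilde g$ to be as large as $g'$, it gives the weaker bound
$|R-1|\le4\%$. We have not optimized the constant $C$.

\section{Conclusions}
We have given the $U(1)_{B-L}$ contributions to the one-loop form factors
for $H\rightarrow f\bar f\gamma$ in closed form, for any $Z'$ mass and
kinetic mixing. We have also proved that the right-handed SM form factors
never vanish on the Dalitz plot. The resulting inequality~\eqref{gen} can
be applied to any new physics that preserves the form~\eqref{amp} of the
amplitude.

In the phenomenological results, the effect of a heavy $Z'$ without kinetic
mixing is bounded by $0.055\%$ for $m_{ff}\le100$ GeV and by $0.36\%$
everywhere, once the LEP limit is imposed. For comparison, the projected
precision on the $HZ\gamma$ coupling is of order ten per cent at the HL-LHC
and of order one per cent at the FCC~\cite{deBlas}. The visibility claimed
in~\cite{VanOn,Phan} is therefore limited to the universal factor
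$c_\alpha^2$. The smallness of the $Z'$ effect, found numerically for
signal strengths in~\cite{Tran}, holds for every distribution and asymmetry
and for every choice of cuts.

These statements concern the one-loop amplitude with massless final
fermions and fixed widths in the propagators. The bounds do not cover
neutrino final states, for which there is no right-handed SM amplitude, or
the chiral $B-L$ model of~\cite{Tran}, which contains charged scalars.

\end{document}
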